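\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\GQ}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\title{Length-Maximal Codes of Positive Defect:\\Generalized Quadrangles and Improved Length Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
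A code with $q^k$ words and Singleton defect $s$, over any alphabet of size $q$, has length at most $(s+1)(q+1)+k-2$. Alderson proved that for $k\ge5$ and $s\ge1$ only two ternary Golay codes reach this length. We strengthen his theorem in two directions. First, we carry the classification down to dimension four. Apart from the extended binary Hamming code, the extremal codes of positive defect correspond bijectively to generalized quadrangles of order $(q,q^2)$, $q\ge3$, with a marked point. For every prime power $q\ge5$, some of these codes are not equivalent to any additive code. Second, we replace nonexistence by a nearly sharp estimate. For $k\ge5$ and $2\le s\le q-1$, the longest code misses the bound by at least a constant multiple of $q\sqrt{s\min(k,s)}$, and this is best possible up to a factor $O(\sqrt{\log q})$. When $k\ge s$ and both $q$ and $s$ are large, the leading term $qs$ of the bound can be halved. The MDS case with $36\mid q$ remains open.
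\end{abstract}
\noindent\textbf{Keywords:} nonlinear codes; Singleton defect; generalized quadrangles; flocks; linear programming bound.

\smallskip
\noindent\textbf{MSC 2020:} 94B65; 94B25; 51E12; 05B15.

\section{Introduction}

Let $\A$ be an alphabet with $q\ge2$ symbols. An $(n,q^k,d)_q$ code is a subset of $\A^n$ with $q^k$ words and minimum distance $d$. The dimension $k\ge2$ is an integer, and no algebraic structure is assumed. The Singleton defect is $s=n-k+1-d$. Shortening and the Plotkin bound show that
\begin{equation}\label{eq:bound}
n\le(s+1)(q+1)+k-2,\qquad\text{or equivalently}\qquad d\le q(s+1).
\end{equation}
Following Alderson \cite{Ald}, a code for which equality holds is \emph{length-maximal}.

Alderson and Ball \cite{AB} showed that additive length-maximal codes have dimension at most four when $q>3$. Alderson \cite{Ald} then treated arbitrary codes. His main theorem says that a length-maximal code with $k\ge5$ and $s\ge1$ is the dual or the extended ternary Golay code. For $k=4$ he determined the possible positive defects: $s=q-2$, with one binary exception. He asked for which $q$ the resulting $(q^2+1,q^4,q^2-q)_q$ codes can be genuinely nonlinear, how the linear ones can be recognized, and how long codes of positive defect can be when \eqref{eq:bound} is not attained.

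To discuss the last question, define the \emph{shortfall}
\begin{equation}\label{eq:shortfall}
\Delta_q(k,s)=(s+1)(q+1)+k-2-\max n=q(s+1)-\max d,
\end{equation}
where the maxima run over all $q$-ary codes of dimension $k$ and defect $s$. The nonexistence theorem of \cite{Ald} states that $\Delta_q(k,s)\ge1$ for $k\ge5$ and $s\ge1$, except at the Golay parameters.

Our tools are classical. Bose and Shrikhande \cite{BS72} showed that three pairwise noncollinear points of a generalized quadrangle of order $(q,q^2)$ have exactly $q+1$ common neighbours; see also Cameron, Goethals, and Seidel \cite{CGS}. This amounts to the passage from a quadrangle to a code. In the other direction, Ivanov and Shpectorov \cite{IS} and Brouwer and Haemers \cite{BH} recover the quadrangle from the strongly regular graph on the points not collinear with a given point, under a hypothesis on maximal cliques; Hobart and Payne \cite{HP} have a related result. We show that for a length-maximal code the required cliques always exist. Our length bounds combine shortening with Delsarte's linear programming method \cite{Del}. We use the polynomials of McEliece et al.\ \cite{MRRW} and Levenshtein \cite{Lev}, in the spectral form of \cite{BN,FT,NS}. What is added is the choice of shortening depth and degree, and the resulting estimates for \eqref{eq:shortfall}. We prove the following.
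\begin{enumerate}
\item \textbf{Classification from dimension four onward.} The equivalence classes of $(q^2+1,q^4,q^2-q)_q$ codes are in bijection with the isomorphism classes of generalized quadrangles of order $(q,q^2)$ with a marked point (Theorem~\ref{thm:gq}). With the extended binary Hamming code and the two Golay codes, these account for all length-maximal codes with $k\ge4$ and $s\ge1$ (Corollary~\ref{cor:classification}).

\item \textbf{Nonlinear codes.} For every prime power $q\ge5$ there is a length-maximal code of dimension four that is not equivalent to an additive code (Theorem~\ref{thm:nonadditive}). For $q\le3$ the code with $s=q-2$ is unique. The linear codes are characterized by their agreement designs (Corollary~\ref{cor:recognition}).

\item \textbf{The size of the shortfall.} There is an absolute constant $c>0$ such that
\[
c\,q\sqrt{s\min(k,s)}\ \le\ \Delta_q(k,s)\ \le\ 2q\sqrt{s\min(k,s)\ln q}
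\]
whenever $k\ge5$ and $2\le s\le q-1$ (Theorem~\ref{thm:order}). In the same range, $\Delta_q(k,s)\ge(q-1)(\sqrt{s+4}-3)-1$ (Theorem~\ref{thm:explicit}). If $k\ge s$, then $d\le(\frac12+o(1))qs$ as $q,s\to\infty$ (Theorem~\ref{thm:half}).
\end{enumerate}

These results do not finish the problem. In particular, we do not exclude length-maximal MDS codes with $k\ge4$ and $36\mid q$, the case left open by Bruen and Silverman \cite{BSil} and by \cite{Ald}. Nor do we improve on $\Delta_q(k,1)\ge1$.

Section~\ref{sec:prelim} fixes notation and states the results taken from \cite{Ald}. Section~\ref{sec:four} deals with dimension four, and Section~\ref{sec:bounds} with the shortfall. Section~\ref{sec:open} lists the cases that remain.

\section{Shortening and the equality case}\label{sec:prelim}

For words $x$ and $y$, let $Z(x,y)$ be the set of coordinates in which they agree, and put $z(x,y)=|Z(x,y)|$. Codes are \emph{equivalent} if they differ by a permutation of the coordinates and a permutation of the symbols in each coordinate. A code over $\F_q$ is \emph{additive} if it is closed under addition. A code is \emph{genuinely nonlinear} if no identification of $\A$ with a field makes it equivalent to a linear code.

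\begin{lemma}[Shortening]\label{lem:short}
Suppose there is an $(n,q^k,d)_q$ code of defect $s$, and let $1\le\kappa\le k$. Put $t=s+\kappa-1$ and $N=d+t$. Then there are $q^\kappa$ words of length $N$, any two of which agree in at most $t$ coordinates.
\end{lemma}
\begin{proof}
By the pigeonhole principle, some $q^\kappa$ codewords coincide on the first $k-\kappa$ coordinates. Removing those coordinates leaves words of length $n-k+\kappa=N$ at mutual distance at least $d$.
\end{proof}

\begin{theorem}[Alderson {\cite[Corollaries 3.2 and 4.4; Theorems 3.3, 4.3, 4.7, and 4.9; Proposition 4.10]{Ald}}]\label{thm:ald}
Let $\C$ be length-maximal, of dimension $k$ and defect $s$.
\begin{enumerate}
\item For $1\le j\le k-1$, any $j$ prescribed symbols in $j$ distinct coordinates occur in exactly $q^{k-j}$ codewords.
\item If $k=4$ and $s\ge1$, then $s=q-2$ or $\C$ is equivalent to the extended binary Hamming code of length eight.
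\item If $k=4$ and $s=q-2$, then distinct codewords agree in $1$ or $q+1$ coordinates.
\item If $k\ge5$ and $s\ge1$, then $\C$ is equivalent to the ternary Golay code $[11,5,6]_3$ or $[12,6,6]_3$.
\end{enumerate}
\end{theorem}

\section{Dimension four and generalized quadrangles}\label{sec:four}

\subsection{The correspondence}
A \emph{generalized quadrangle of order $(q,q^2)$} is a system of points and lines with the following properties. Each line has $q+1$ points, each point is on $q^2+1$ lines, and two points share at most one line. A point off a line $L$ is collinear with exactly one point of $L$. Such a quadrangle has $(q+1)(q^3+1)$ points and contains no triangle. Moreover, any three pairwise noncollinear points have exactly $q+1$ common neighbours \cite{BS72}, \cite[1.2.4]{PT}.

\begin{definition}
Let $\GQ$ be a generalized quadrangle of order $(q,q^2)$, and let $\infty$ be one of its points. List the lines through $\infty$ as $L_1,\ldots,L_{q^2+1}$, and label each set $L_i\setminus\{\infty\}$ bijectively by $\A$. To each of the $q^4$ points $x\ne\infty$ not collinear with $\infty$, assign the word whose $i$th symbol labels the point of $L_i$ collinear with $x$. The set of these words is denoted by $\C(\GQ,\infty)$.
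\end{definition}

To reverse this construction we must find the lines inside the code. The next lemma does so.

\begin{lemma}\label{lem:classes}
Let $\C$ be a $(q^2+1,q^4,q^2-q)_q$ code, and let $F_{i,a}=\{x\in\C:x_i=a\}$. The relation ``$x=y$ or $z(x,y)=1$'' is an equivalence relation on $F_{i,a}$, and every class has $q$ elements.
\end{lemma}
\begin{proof}
The code is length-maximal with $k=4$ and $s=q-2$, so Theorem~\ref{thm:ald} applies. All matrices below are indexed by the $q^3$ words of $F_{i,a}$, and $J$ is the all-one matrix. For each of the $q^2$ coordinates $j\ne i$, let $A_j$ be the $0$--$1$ matrix of agreement in coordinate $j$. Theorem~\ref{thm:ald}(1) gives
\[
A_j^2=q^2A_j,\qquad A_jJ=JA_j=q^2J,\qquad A_jA_l=qJ\quad(j\ne l).
\]
Hence the matrices $E_j=q^{-2}A_j-q^{-3}J$ satisfy $E_j^2=E_j$ and $E_jE_l=0$ for $j\ne l$.

Let $B$ be the $0$--$1$ matrix of the stated relation. By Theorem~\ref{thm:ald}(3), unrelated words of $F_{i,a}$ agree in exactly $q$ coordinates other than $i$. Therefore
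\[
\sum_{j\ne i}A_j=q^2I+q(J-B).
\]
The left side equals $q^2\sum_jE_j+qJ$. It follows that $B=q\bigl(I-\sum_jE_j\bigr)$, and so $B^2=qB$. The zero entries of this identity show that the relation is transitive. The diagonal entries show that each class has size $q$.
\end{proof}

\begin{theorem}[Codes and quadrangles]\label{thm:gq}
For every integer $q\ge2$, the map $(\GQ,\infty)\mapsto\C(\GQ,\infty)$ induces a bijection from the isomorphism classes of generalized quadrangles of order $(q,q^2)$ with a marked point to the equivalence classes of $(q^2+1,q^4,q^2-q)_q$ codes.
\end{theorem}
\begin{proof}
Start with $(\GQ,\infty)$, and let $x\ne y$ be points not collinear with $\infty$. Their words agree in one coordinate for each common neighbour of $x$, $y$, and $\infty$. If $x$ and $y$ are not collinear, there are $q+1$ such neighbours. If they are collinear, every common neighbour lies on the line $xy$, and exactly one point of that line is collinear with $\infty$. Both cases occur, so $\C(\GQ,\infty)$ has parameters $(q^2+1,q^4,q^2-q)_q$.

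Now let $\C$ be any code with these parameters. As points take a symbol $\infty$, the pairs $(i,a)$ consisting of a coordinate and a symbol, and the codewords. As lines take the sets
\[
L_i=\{\infty\}\cup\{(i,a):a\in\A\}
\qquad\text{and}\qquad
\{(i,a)\}\cup K,
\]
where $K$ is a class of $F_{i,a}$ in Lemma~\ref{lem:classes}. Every line has $q+1$ points. Each $F_{i,a}$ has $q^2$ classes, so every point is on $q^2+1$ lines. A codeword $x$ is collinear with $(i,a)$ exactly when $x_i=a$. Two codewords are collinear exactly when they agree in a single coordinate, and that coordinate determines their line. Thus two points share at most one line.

It remains to check the last axiom. Consider first a line $L_i$. A codeword $y$ is collinear only with its point $(i,y_i)$, and a point $(j,b)$ with $j\ne i$ only with $\infty$.

Next let $L=\{(i,a)\}\cup K$. The only point of $L$ collinear with $\infty$, or with $(i,b)$ for $b\ne a$, is $(i,a)$. In each coordinate $j\ne i$, the $q$ words of $K$ carry distinct symbols, and hence every symbol once. So $(j,b)$ is collinear with exactly one point of $L$. For a codeword $y\notin K$, the same fact gives
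\[
\sum_{x\in K}z(x,y)=
\begin{cases}
q^2+q&\text{if }y_i=a,\\
q^2&\text{if }y_i\ne a.
\end{cases}
\]
Each of the $q$ terms is $1$ or $q+1$. In the first case no term is $1$, and $y$ is collinear with $(i,a)$ alone. In the second case exactly one term is $1$, and $y$ is not collinear with $(i,a)$. We have therefore built a generalized quadrangle, whose code at $\infty$ is $\C$.

Applied to $\C(\GQ,\infty)$, this construction returns $\GQ$. Indeed, a line of $\GQ$ missing $\infty$ consists of one point of some $L_i$ and $q$ points whose words pairwise agree only in coordinate $i$. Finally, equivalences of codes correspond to reordering the lines $L_i$ and relabelling their points. The two constructions are thus inverse on classes.
\end{proof}

Combining Theorems~\ref{thm:ald} and~\ref{thm:gq} extends the classification of \cite{Ald} by one dimension.

\begin{corollary}[Classification for $k\ge4$]\label{cor:classification}
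Over an arbitrary alphabet, the length-maximal codes with $k\ge4$ and $s\ge1$ are, up to equivalence, precisely the following:
\begin{enumerate}
\item the codes $\C(\GQ,\infty)$ with $q\ge3$, one for each generalized quadrangle $\GQ$ of order $(q,q^2)$ and each orbit of its automorphism group on points;
\item the extended binary Hamming code $[8,4,4]_2$;
\item the Golay codes $[11,5,6]_3$ and $[12,6,6]_3$.
\end{enumerate}
\end{corollary}

\subsection{Codes that are not additive}
Let $q$ be a prime power. A \emph{$q$-clan} is a set $\Q$ of $q$ binary quadratic forms over $\F_q$ such that the difference of any two distinct members is anisotropic. Kantor \cite{Kan} and Payne \cite{Pay} used these sets to construct generalized quadrangles, and Thas \cite{Th87} identified them with flocks of a quadratic cone. We write down the associated codes directly.

Label the members of $\Q$ by $\F_q$. The code $\C(\Q)$ has one word for each polynomial $Q+\ell$, where $Q\in\Q$ and $\ell\in\F_q[X,Y]$ has degree at most one. The word lists the values of $Q+\ell$ at the $q^2$ points of $\F_q^2$, followed by the label of $Q$.

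\begin{proposition}\label{prop:clan}
The code $\C(\Q)$ has parameters $(q^2+1,q^4,q^2-q)_q$. If $q\ge4$ and $\C(\Q)$ is equivalent to an additive code, then $\Q$ is a coset of an additive group of quadratic forms.
\end{proposition}
\begin{proof}
Two words with the same $Q$ agree in the last coordinate and at $0$ or $q$ points of $\F_q^2$. If the forms differ, the words agree at the zeros of a polynomial whose quadratic part $D$ is anisotropic. Such a form is a multiple of the norm from $\F_{q^2}$, and its polar form is nondegenerate. After a translation the equation reads $D(u)=\text{constant}$, which has $1$ or $q+1$ solutions. This gives the parameters.

An additive code has the following property. If $x$ and $y$ agree on a set $S$ of coordinates, and $y$ and $w$ agree on a set $T$, then some codeword $y'$ agrees with $x$ on $T$ and with $w$ on $S$. One takes $y'=x-y+w$. The property involves only agreement sets, so it is preserved by equivalence. Suppose that $\C(\Q)$ has it.

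Choose $\theta\in\F_q\setminus\{0,1,2\}$, and put
\[
S=\{(0,0),(1,0),(0,1)\},\qquad T=\{(\theta,0),(0,\theta),(1,1)\}.
\]
Neither triple is collinear. A polynomial of degree at most two that vanishes on $S\cup T$ vanishes on both axes, so it is a multiple of $XY$. It also vanishes at $(1,1)$, so it is zero.

Let $Q_1,Q_2,Q_3\in\Q$, and identify words with polynomials. By affine interpolation, choose words $x,y,w$ with quadratic parts $Q_1,Q_2,Q_3$ such that $x=y$ on $S$ and $y=w$ on $T$. Take $y'$ as above. Then $x-y+w-y'$ vanishes on $S\cup T$ and is therefore the zero polynomial. Hence $Q_1-Q_2+Q_3\in\Q$, which means that $\Q$ is a coset.
\end{proof}

\begin{theorem}[Nonadditive codes]\label{thm:nonadditive}
For every prime power $q\ge5$, there is a length-maximal $(q^2+1,q^4,q^2-q)_q$ code that is not equivalent to any additive code. In particular, it is genuinely nonlinear.
\end{theorem}
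\begin{proof}
By Proposition~\ref{prop:clan}, we need a $q$-clan that is not an additive coset.

For odd $q$ we use Fisher's flock \cite{FiT}. Fix a nonsquare $\nu\in\F_q$, and write $\bar b=b^q$ for $b\in\F_{q^2}$. The ternary form $\Phi(a,b)=\nu a^2-b\bar b$ on $\F_q\oplus\F_{q^2}$ has determinant $-1$ modulo squares. So does the discriminant, regarded as a ternary form on the space of binary quadratic forms. We may therefore identify the two spaces isometrically. A binary form is then anisotropic exactly when its value under $\Phi$ is a nonsquare. Put
\[
\Q=\{(a,0):\nu a^2-1\text{ is a nonsquare}\}\ \cup\ \{(0,u^2):u\bar u=1\}.
\]
The quadratic character sum of $\nu a^2-1$ over $a\in\F_q$ equals $1$, and no term is zero. Thus the first set has $(q-1)/2$ elements. The second has $(q+1)/2$. On differences of distinct members, $\Phi$ takes the values
\[
\nu(a-a')^2,\qquad \nu a^2-1,\qquad (w-\bar w)^2,
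\]
where $w=u/u'$ for two members $(0,u^2)$ and $(0,u'^2)$. The last value is a nonsquare because $w-\bar w\notin\F_q$. Hence $\Q$ is a $q$-clan. If it were an additive coset, its intersection with the subspace $b=0$ would have size a power of the characteristic. That size is $(q-1)/2$, which is prime to $q$ and exceeds one.

For $q=2^e$ with $e\ge3$, the Subiaco $q$-clan of Cherowitzo, Penttila, Pinneri, and Royle \cite{CPPR} defines a nonlinear flock. A clan that is an additive coset defines a semifield flock, and Johnson \cite{Joh} proved that all semifield flocks of even order are linear. So the Subiaco clan is not an additive coset.
\end{proof}

\begin{remark}\label{rem:small}
For $q=2$ and $q=3$, the only generalized quadrangle of order $(q,q^2)$ is the classical one, $\mathrm Q(5,q)$ \cite[Section~5.3]{PT}. Its automorphism group is transitive on points, and its code is the linear code of an elliptic quadric. By Theorem~\ref{thm:gq}, the $(5,16,2)_2$ and $(10,81,6)_3$ codes are unique.

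Every ovoid of $\mathrm{PG}(3,4)$ is an elliptic quadric \cite[Section~16.1]{Hir}. Consequently a genuinely nonlinear $(17,256,12)_4$ code exists if and only if a nonclassical generalized quadrangle of order $(4,16)$ exists. We do not decide this case; see Inoue \cite{Ino} for work on it.
\end{remark}

\subsection{Recognizing the linear codes}
Fix a word $x$ of a $(q^2+1,q^4,q^2-q)_q$ code. The sets $Z(x,y)$ of size $q+1$, counted with multiplicity, form a $3$-$(q^2+1,q+1,q-1)$ design $\mathcal D_x$ \cite[Corollary~3.5]{Ald}. Through Theorem~\ref{thm:gq}, a theorem of Thas shows that these designs detect linearity.

\begin{corollary}\label{cor:recognition}
A $(q^2+1,q^4,q^2-q)_q$ code is equivalent to a linear code if and only if, for every codeword $x$, each block of $\mathcal D_x$ has multiplicity $q-1$.
\end{corollary}
\begin{proof}
In a linear code, the words $x+\lambda(y-x)$ with $\lambda\ne0$ all give the block $Z(x,y)$. No block can have multiplicity greater than $q-1$, so the condition is necessary.

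Conversely, assume the condition and write the code as $\C(\GQ,\infty)$. Let $\infty,x,y$ be pairwise noncollinear. Their common neighbours are the points $(i,x_i)$ with $i\in Z(x,y)$. The common neighbours of those points are $\infty$, $x$, and the $q-1$ words giving the block $Z(x,y)$. There are thus always $q+1$ of them, which is the definition of $\infty$ being a \emph{$3$-regular} point.

Thas \cite{Th78}, \cite[5.3.1]{PT} proved that $q$ is then a prime power and that $\GQ$ is a Tits quadrangle $T_3(O)$, for an ovoid $O$ of $\mathrm{PG}(3,q)$, with $\infty$ as its distinguished point. In $T_3(O)$, the points not collinear with $\infty$ are the points of $\mathrm{AG}(4,q)$. The points of each $L_i\setminus\{\infty\}$ form a parallel class of affine hyperplanes, and collinearity between the two kinds of point is containment. With suitable labels, every coordinate of the code is therefore a linear functional on $\F_q^4$.
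\end{proof}

\section{Improved length bounds}\label{sec:bounds}

\subsection{A spectral inequality}
Fix a length $N$, and put $v_j=\binom Nj(q-1)^j$ and $V_r=v_0+\cdots+v_r$. Let $p_j(z)=v_j^{-1/2}\mathsf K_j(N-z)$, where $\mathsf K_j$ is the $q$-ary Krawtchouk polynomial of degree $j$. We use the following standard facts \cite{Del,Lev}. The $p_j$ are orthonormal for the binomial distribution with parameters $N$ and $1/q$. They satisfy $p_0=1$ and $p_j(N)=\sqrt{v_j}$, and for $j<N$,
\begin{equation}\label{eq:recurrence}
zp_j=b_{j+1}p_{j+1}+a_jp_j+b_jp_{j-1},\qquad
a_j=\frac{N+j(q-2)}q,\quad b_j=\frac{\sqrt{(q-1)j(N-j+1)}}q.
\end{equation}
For a function $f=\sum_jf_jp_j$ on $\{0,\ldots,N\}$, the matrix $\bigl(f(z(x,y))\bigr)_{x,y\in\A^N}$ is positive semidefinite if and only if every $f_j\ge0$.

Let $\lambda_r$ be the largest eigenvalue of the symmetric tridiagonal matrix with diagonal $a_0,\ldots,a_r$ and off-diagonal $b_1,\ldots,b_r$. The next lemma is the spectral form of the linear programming bound, as in \cite{BN,FT,NS}, applied after shortening.

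\begin{lemma}\label{lem:spectral}
Suppose there is an $(n,q^k,d)_q$ code of defect $s$. Let $1\le\kappa\le k$, and put $t=s+\kappa-1$ and $N=d+t$. Then, for $1\le r<N$,
\begin{equation}\label{eq:spectral}
\lambda_r\le t+\frac{dV_r}{q^\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\lambda_r>t$. Choose a nonnegative unit eigenvector $(c_0,\ldots,c_r)$ for $\lambda_r$, and put $P=\sum_jc_jp_j$. By \eqref{eq:recurrence},
\[
(z-t)P=(\lambda_r-t)P+c_rb_{r+1}p_{r+1}.
\]
Both $P$ and $(z-t)P$ have nonnegative coefficients. By the Schur product theorem, so does $f=(z-t)P^2$. Orthonormality gives $f_0=\lambda_r-t$.

Sum $f(z(x,y))$ over all ordered pairs of the $M=q^\kappa$ words supplied by Lemma~\ref{lem:short}. Positive semidefiniteness shows that the sum is at least $f_0M^2$. Terms with $x\ne y$ are nonpositive, so the sum is at most $Mf(N)$. By the Cauchy--Schwarz inequality, $f(N)=dP(N)^2\le dV_r$. These inequalities give \eqref{eq:spectral}.
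\end{proof}

\subsection{Shortening to dimensions four and five}
The case $r=1$ uses a cubic polynomial, as does Levenshtein's third bound \cite{Lev}, and gives closed formulas.

\begin{theorem}[Explicit bounds]\label{thm:explicit}
For all $q\ge2$ and $s\ge0$,
\begin{align}
\Delta_q(k,s)&\ge(q-1)\bigl(\sqrt{s+3}-2\bigr)-(s+1)^2&&(k\ge4),\label{eq:four}\\
\Delta_q(k,s)&\ge(q-1)\bigl(\sqrt{s+4}-3\bigr)+(s+1)\Bigl(1-\frac{s+2}q\Bigr)&&(k\ge5).\label{eq:five}
\end{align}
In particular, $\Delta_q(k,s)\ge(q-1)(\sqrt{s+4}-3)-1$ when $k\ge5$ and $s\le q-1$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:spectral} with $r=1$ and $\kappa\in\{4,5\}$. Write $\lambda=\lambda_1$ and $g=\lambda-N/q>0$. The characteristic equation is $g(g-1+2/q)=(1-1/q)(\lambda-g)$, that is,
\[
g^2+\frac gq=\Bigl(1-\frac1q\Bigr)\lambda.
\]
Since $\lambda\ge a_1\ge1$, substituting $(1-1/q)\sqrt\lambda$ for $g$ makes the left side at most the right side. The left side increases with $g$, so $g\ge(1-1/q)\sqrt\lambda$. Hence
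\[
N\le q\lambda-(q-1)\sqrt\lambda.
\]
This expression increases with $\lambda$ on $[1,\infty)$. By \eqref{eq:spectral}, $\lambda\le t+\varepsilon$, where $\varepsilon=dV_1/q^\kappa$. Therefore
\[
d=N-t\le(q-1)\bigl(t-\sqrt t\bigr)+q\varepsilon.
\]
From \eqref{eq:bound} we have $d\le q(s+1)$ and $N\le(s+1)(q+1)+3$. Thus $V_1=1+N(q-1)\le(s+2)q^2$, and $q\varepsilon\le(s+1)(s+2)q^{4-\kappa}$. Substituting $t=s+\kappa-1$ yields
\[
q(s+1)-d\ge(q-1)\bigl(\sqrt{s+\kappa-1}-\kappa+2\bigr)+(s+1)-(s+1)(s+2)q^{4-\kappa}.
\]
The two values of $\kappa$ give \eqref{eq:four} and \eqref{eq:five}. The last term of \eqref{eq:five} is nonnegative for $s\le q-2$ and equals $-1$ for $s=q-1$.
\end{proof}

For every fixed $s\ge2$, inequality \eqref{eq:four} lowers the coefficient of $q$ in \eqref{eq:bound}. For larger defects \eqref{eq:five} takes over. It gives, for example, $\Delta_{101}(k,96)\ge703$ for all $k\ge5$.

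\begin{corollary}\label{cor:sqrt}
There is an absolute constant $c_0>0$ such that $\Delta_q(k,s)\ge c_0q\sqrt s$ whenever $k\ge5$ and $2\le s\le q-1$.
\end{corollary}
\begin{proof}
Write $\Delta=\Delta_q(k,s)$. If $s\ge12$, then $\sqrt{s+4}-3\ge\sqrt s/4$, so $\Delta\ge(q-1)\sqrt s/4-1$. If $2\le s\le11$, then $\sqrt{s+3}-2>1/5>\sqrt s/20$, so \eqref{eq:four} gives $\Delta\ge(q-1)\sqrt s/20-144$. In both cases $\Delta\ge1$ by Theorem~\ref{thm:ald}(4). Hence $145\Delta\ge\Delta+144\ge(q-1)\sqrt s/20$.
\end{proof}

\subsection{Higher dimensions}
When $k$ is larger we can afford polynomials of higher degree. Keep the notation of Lemma~\ref{lem:spectral}, suppose that $r\le s$, and put $\delta=d/q$. For $j\le r$ we have $N-j+1\ge d$, so $a_j\ge\delta+j(1-2/q)$ and $b_j^2\ge(1-1/q)j\delta$. Evaluate the Rayleigh quotient on the vector that equals one in the last $m$ positions and zero elsewhere, where $2\le m\le r+1$. This gives
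\begin{equation}\label{eq:rayleigh}
\lambda_r\ge\delta+(r-m+1)\Bigl(1-\frac2q\Bigr)+2\Bigl(1-\frac1m\Bigr)\sqrt{\Bigl(1-\frac1q\Bigr)(r-m+2)\,\delta}.
\end{equation}

\begin{theorem}[The order of the shortfall]\label{thm:order}
There is an absolute constant $c>0$ such that, for all integers $q$, $k$, and $s$ with $k\ge5$ and $2\le s\le q-1$,
\[
c\,q\sqrt{s\min(k,s)}\ \le\ \Delta_q(k,s)\ \le\ 2q\sqrt{s\min(k,s)\ln q}.
\]
\end{theorem}
\begin{proof}
We begin with the lower bound. If $k=5$ or $s<400$, then $\min(k,s)<400$ and Corollary~\ref{cor:sqrt} applies. Otherwise put
\[
r=\Bigl\lfloor\min\Bigl(\frac{k-2}4,\frac s{400}\Bigr)\Bigr\rfloor,\qquad\kappa=4r+2.
\]
Then $r\ge1$, $r\ge\min(k,s)/800$, and $\kappa\le k$. Here $d\le q^2$ and $N\le q^2+2q\le q^3$, so $V_1\le q^4$. Since $V_r\le V_1^r$, it follows that $dV_r\le q^\kappa$. Combining \eqref{eq:spectral} with the case $m=2$ of \eqref{eq:rayleigh}, we obtain
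\[
\delta+\sqrt{r\delta/2}\le s+4r+2.
\]
If $\delta\ge s/2$, this gives
\[
s+1-\delta\ge\tfrac12\sqrt{rs}-5r\ge\tfrac14\sqrt{rs},
\]
because $r\le s/400$. If $\delta<s/2$, the same final inequality is immediate. Hence $q(s+1)-d\ge\frac14q\sqrt{rs}$, as required.

For the upper bound, first note that $\Delta_q(k,s)<q(s+1)\le2qs$. This settles the case $k\ge s$, since $\ln q>1$. For $k<s$ we use Gilbert's greedy construction \cite{Gil}. Put
\[
u=s+k,\qquad \mu=\sqrt{2ku\ln q},\qquad n=\lfloor q(u-\mu)\rfloor.
\]
As $u\le2s$, it is enough to show that $\Delta_q(k,s)\le q\mu$. Observe that $u\le q(k-1)$, or equivalently $qu-u\ge q(s+1)$. If $n<u$, then $q\mu>qu-u\ge q(s+1)$, and there is nothing to prove.

Suppose that $n\ge u$. The number of agreements between a fixed word of length $n$ and a uniformly random word is binomial, with mean at most $u-\mu$. By the Chernoff bound, it is at least $u$ with probability at most $\exp(-\mu^2/(2u))=q^{-k}$. We can therefore choose $q^k$ words one at a time so that any two agree in at most $u-1$ coordinates. The resulting code has defect at most $s$, and
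\[
d\ge n-u+1>q(u-\mu)-u\ge q(s+1)-q\mu.
\]
Appending constant coordinates raises the defect to exactly $s$ without changing $d$.
\end{proof}

Once $k\ge s$, the shortfall has the same order as the bound $q(s+1)$ itself. A more careful choice of $r$ gives the following constant.

\begin{theorem}[Halving the bound]\label{thm:half}
For every $\varepsilon>0$ there is an $s_0$ with the following property. If $q\ge s_0$ and $k\ge s\ge s_0$, then every $(n,q^k,d)_q$ code of defect $s$ satisfies
\[
d\le\bigl(\tfrac12+\varepsilon\bigr)qs,\qquad\text{and hence}\qquad n\le\bigl(\tfrac12+\varepsilon\bigr)qs+s+k-1.
\]
\end{theorem}
\begin{proof}
Fix $0<\eta<1/4$, and let $o(1)$ refer to $q,s\to\infty$. In Lemma~\ref{lem:spectral} take $\kappa=s$ and $r=\lfloor(1-\eta)s/2\rfloor$. Then $t=2s-1$ and $N\le3qs$, and $r\ge s/3$ for large $s$. Thus
\[
V_r\le q^r\Bigl(\frac{eN}r\Bigr)^r\le(25q^2)^r\le5^sq^{(1-\eta)s}.
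\]
Since $d\le q(s+1)$, we have $dV_r\le q^s$ when $q$ and $s$ are large. Then \eqref{eq:spectral} gives $\lambda_r\le2s$. On the other hand, \eqref{eq:rayleigh} with $m=\lfloor\sqrt s\rfloor$ gives
\[
\lambda_r\ge(1-o(1))\bigl(\sqrt\delta+\sqrt r\bigr)^2.
\]
Therefore
\[
\sqrt{\delta/s}\le\sqrt2-\sqrt{(1-\eta)/2}+o(1).
\]
As $\eta\to0$, the constant on the right tends to $1/\sqrt2$. Choosing $\eta$ small in terms of $\varepsilon$ completes the proof.
\end{proof}

Table~\ref{tab:summary} compares these conclusions with those of \cite{Ald}.

\begin{table}[!htb]
\centering\small
\caption{Length-maximal codes and the shortfall $\Delta=\Delta_q(k,s)$, for $q\ge4$.}\label{tab:summary}
\begin{tabularx}{\linewidth}{@{}l l X X@{}}\toprule
$k$ & $s$ & From \cite{Ald} & This paper\\\midrule
$4$ & $q-2$ & Ovoid codes are examples. & The codes are exactly the $\C(\GQ,\infty)$. Nonadditive ones exist for all prime powers $q\ge5$.\\
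$\ge5$ & $2,\ldots,q-1$ & $\Delta\ge1$. & $\Delta\ge cq\sqrt{s\min(k,s)}$, sharp up to $O(\sqrt{\log q})$.\\
$\ge5$ & $1$ & $\Delta\ge1$. & Unchanged.\\
$\ge4$ & $0$ & $\Delta\ge1$ unless $36\mid q$. & Unchanged.\\\bottomrule
\end{tabularx}
\end{table}

\section{Open problems}\label{sec:open}

\paragraph{MDS codes.}
A full classification for $k\ge4$ requires deciding whether a $(q+3,q^4,q)_q$ code exists for some $q$ divisible by $36$. A negative answer would, by shortening, remove the last exception from \cite[Theorem~4.9]{Ald}. We were unable to prove or disprove this.

\paragraph{Almost MDS codes.}
At $s=1$, the coefficient of $q$ in \eqref{eq:four} is zero. Does $\Delta_q(k,1)$ tend to infinity with $q$ for fixed $k\ge4$? Is it at least a constant multiple of $q$?

\paragraph{Dimension four.}
By Theorem~\ref{thm:gq}, a $(q^2+1,q^4,q^2-q)_q$ code exists for some $q$ that is not a prime power exactly when a generalized quadrangle of order $(q,q^2)$ does. No such quadrangle is known. Among prime powers, $q=4$ is the only value for which we leave the existence of genuinely nonlinear codes undecided (Remark~\ref{rem:small}).

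\paragraph{The logarithmic factor.}
For $k\ge s$, Theorem~\ref{thm:order} and the trivial bound $\Delta_q(k,s)<q(s+1)$ determine the shortfall up to a constant factor. For fixed $k$ and large $s$, the two sides of Theorem~\ref{thm:order} differ by a factor of order $\sqrt{\log q}$. It would be interesting to know which is closer to the truth.

\end{document}
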